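\documentclass[11pt]{article}

\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calH}{\mathcal H}
\newcommand{\calR}{\mathcal R}
\newcommand{\calX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}

\title{On majority tournaments and the growth of their domination numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
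\maketitle

\begin{abstract}
Let $F(k)$ be the largest domination number of a tournament obtained by majority vote from $2k-1$ linear orders. In 2006, Alon, Brightwell, Kierstead, Kostochka and Winkler showed that $F(k)$ lies between $\Omega(k/\log k)$ and $O(k\log k)$. We close this gap by proving that $F(k)=\Theta(k\log k)$. We also show that the $O(\varepsilon^{-2})$ bound of Charikar, Ramakrishnan and Wang on the size of $(\frac12-\varepsilon)$-dominating sets in elections is optimal. Both results are special cases of one theorem: with $m$ voters and $n$ candidates, the worst-case size of a smallest committee that no candidate defeats by a margin of $\Delta$ votes is $\Theta(\min\{\log n,\ m\log(1+m/\Delta^2)\})$. The proofs adapt a binary tree argument and a random product construction that Keller, Parvatikar and Tran developed for Tverberg numbers.
\end{abstract}

\section{Introduction}\label{sec:intro}

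\subsection{Background}

\paragraph{Condorcet's paradox and dominating sets.}
An \emph{election} consists of a finite set $V$ of \emph{candidates} and a list of $m$ linear orders on $V$, called the \emph{voters}. The \emph{margin} $M(v,u)$ is the number of voters who prefer $v$ to $u$ minus the number of voters who prefer $u$ to $v$; in particular, $M(v,v)=0$. When $m$ is odd, the \emph{majority tournament} has an arc $v\to u$ whenever $M(v,u)>0$. Condorcet observed that this tournament can contain a cycle, so that every possible winner loses to some rival. One may then hope to elect a small \emph{dominating set}, that is, a set $S$ such that no candidate beats all members of $S$. The least size of such a set is the \emph{domination number}.

With no restriction on the voters, this hope fails. McGarvey~\cite{McGarvey} proved that every tournament is a majority tournament, and Erd\H{o}s~\cite{Erdos}, answering a question of Sch\"utte, showed that the largest domination number of an $n$-vertex tournament is of order $\log n$. However, a typical $n$-vertex tournament needs $\Theta(n/\log n)$ voters, by results of Stearns~\cite{Stearns} and of Erd\H{o}s and Moser~\cite{ErdosMoser}.

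\paragraph{$k$-majority tournaments.}
The majority tournament of $2k-1$ voters is called a \emph{$k$-majority tournament}. Denote by $F(k)$ the supremum of the domination numbers of these tournaments, over any number of candidates. Kierstead and Trotter conjectured that $F(k)$ is finite. Alon, Brightwell, Kierstead, Kostochka and Winkler~\cite{ABKKW} confirmed the conjecture, showed that $F(2)=3$, and proved that
\begin{equation}\label{eq:ABKKW}
 \Omega(k/\log k)\ \leq\ F(k)\ \leq\ O(k\log k).
\end{equation}
Fidler~\cite{Fidler} later improved the upper bound for small values of $k$. We are not aware of any improvement in the order of magnitude of either side of~\eqref{eq:ABKKW}.

\paragraph{Recent works on approximate domination.}
The dependence on the number of voters disappears if narrow defeats are tolerated. A set $S$ is \emph{$(\frac12-\varepsilon)$-dominating} if for every $v\notin S$, some $u\in S$ is preferred to $v$ by at least a $(\frac12-\varepsilon)$-fraction of the voters. Charikar, Ramakrishnan and Wang~\cite{CRW} proved that every election has such a set of size $O(\varepsilon^{-2})$. A bound depending only on $\varepsilon$ was also obtained by Bourneuf, Charbit and Thomass\'e~\cite{BCT}. The best lower bound known to us is of order $\varepsilon^{-1}$; see~\cite{CRW}.

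\paragraph{Logarithmic factors in Tverberg numbers.}
Our methods come from a different area. Keller, Parvatikar and Tran~\cite{KPT} determined the worst-case growth of Tverberg numbers in $S_4$ separable convexity spaces, using two ideas that control logarithmic factors. The first is that a point routed through a binary tree needs attention only until the first level at which it leaves a prescribed branch. The number of points that need attention then decays geometrically, and the depth of the tree drops out of the bound. The second is that for random points in a product space, independence between the coordinates can make a bad event unlikely enough to survive a union bound over all configurations, and that this gains a logarithmic factor. Elections are not considered in~\cite{KPT}. We show that each idea is worth one factor of $\log k$ in~\eqref{eq:ABKKW}, beyond the linear term $k$ that either would give alone.

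\subsection{Our results}

We determine the order of magnitude in both problems above, and in the whole range between them.

\subsubsection{Tight bound for $k$-majority tournaments}
The two sides of~\eqref{eq:ABKKW} differ by a factor of $\log^2k$. We show that the upper bound is the correct one.

\begin{theorem}\label{thm:intro-majority}
For $k\geq2$, we have $F(k)=\Theta(k\log k)$.
\end{theorem}

The tournaments we construct have $2^{O(k\log k)}$ vertices. Thus, a domination number of order $\log n$, the largest possible for $n$ vertices, is already achieved with $O(\log n/\log\log n)$ voters.

\subsubsection{Tight bound for approximately dominating sets}
The same construction shows that the bound of Charikar, Ramakrishnan and Wang is optimal up to a constant factor.

\begin{theorem}\label{thm:intro-approx}
For every $0<\varepsilon\leq\frac13$, there is an election with $O(\varepsilon^{-2})$ voters in which every $(\frac12-\varepsilon)$-dominating set has size $\Omega(\varepsilon^{-2})$.
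\end{theorem}

\subsubsection{Tight bound for all numbers of voters, margins and candidates}
Let $\Delta\geq1$ be an integer. We say that $v$ \emph{$\Delta$-defeats} a set $S$ if $M(v,u)\geq\Delta$ for all $u\in S$, and that $S$ is \emph{$\Delta$-dominating} if no candidate $\Delta$-defeats it. Let $D(m,\Delta,n)$ be the least $s$ such that every election with $m$ voters and at most $n$ candidates has a $\Delta$-dominating set of size at most $s$. Our main result is the following.

\begin{theorem}\label{thm:intro-main}
For all integers $1\leq\Delta\leq m$ and $n\geq2$,
\[
 D(m,\Delta,n)=\Theta\left(\min\left\{\log n,\ m\log\Bigl(1+\frac{m}{\Delta^2}\Bigr)\right\}\right).
\]
\end{theorem}

The second term changes its behavior at $\Delta=\sqrt m$. Above this threshold it is of order $(m/\Delta)^2$, and the upper bound is that of~\cite{CRW}. Below it, our upper bound improves on both $O(m\log m)$ and $O((m/\Delta)^2)$ whenever $\Delta=m^{1/2-o(1)}$ and $\Delta=o(\sqrt m)$. The lower bound is the main contribution.

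For the lower bound, we place the candidates at the leaves of a binary tree, and let each pair of candidates compete only at the first level at which their routes split. A challenger who always turns toward the less populated subtree faces geometrically fewer opponents at each level. The competition at a single level is implemented by random linear orders, each of which does the work of logarithmically many. The upper bound uses a binary tree as well, this time for counting.

\subsection{Organization of the paper}
Section~\ref{sec:represent} constructs short lists of linear orders that represent many functions. Section~\ref{sec:lower} turns these lists into elections and proves the lower bound of Theorem~\ref{thm:intro-main}, and Section~\ref{sec:upper} proves the upper bound. In Section~\ref{sec:applications} we deduce Theorems~\ref{thm:intro-majority} and~\ref{thm:intro-approx} and give an application to nontransitive dice. Section~\ref{sec:conclusion} lists some remaining questions.

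All implied constants are absolute. The symbol $\log$ stands for the base~$2$ logarithm, and $\ln$ for the natural one. Lists of linear orders may contain repetitions.

\section{Representing Functions by Few Linear Orders}\label{sec:represent}

This section supplies the building block of the lower bound.

\begin{definition}
A list $\prec_1,\ldots,\prec_h$ of linear orders on a finite set $P$ \emph{represents} a function $f:P\to\Z$ if $f=\sum_{i=1}^h\sigma_i\one_{I_i}$, where $\sigma_i\in\{-1,1\}$ and $I_i$ is a possibly empty interval of $\prec_i$.
\end{definition}

A list that represents $f$ also represents $-f$, and the concatenation of lists that represent $f$ and $f'$ represents $f+f'$. Fix an integer $\Delta\geq1$, and for real $s>0$ put
\begin{equation}\label{eq:kappa}
 \kappa(s):=\Delta\sqrt s+\frac{s}{\log(2+s/\Delta^2)}.
\end{equation}

\begin{proposition}\label{prop:represent}
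For every real $s\geq1$, there are a set $P$ with $4s\leq|P|\leq8s$, a number $\gamma\geq\Delta$, and a list of $O(\kappa(s))$ linear orders on $P$ with the following property. For every $x\in\Z^P$ with $\|x\|_2^2\leq|P|$, the list represents a function $f_x$ such that $\|f_x-\gamma x\|_\infty\leq\gamma/4$.
\end{proposition}

\paragraph{Overview of the proof.}
An integer vector $z$ on $G$ points with $\|z\|_2^2=O(G)$ is trivially represented by $O(G)$ orders, using one-point intervals. In Step~1 we show that $O(G/\log G)$ well-chosen orders represent all such vectors. This accounts for the logarithm in~\eqref{eq:kappa}. In Step~2 we use a sign matrix to amplify $r$ values by a factor of $\sqrt r$, at a constant cost per value. This accounts for the dependence on $\Delta$. The proposition follows by taking the product of the two constructions.

\paragraph{Step~1: Gaining a logarithmic factor with random orders.}
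Suppose that $[G]$ is partitioned into \emph{blocks}, and that some nonempty subsets of the blocks are designated as \emph{pieces}.

\begin{lemma}\label{lem:hall}
Assume that each block contains at most $Q$ pieces, where $Q\geq1$, and let $B$ be a positive integer with $B\geq Q\ln(8BGQ)$. There is a list of $2B$ linear orders on $[G]$ such that any collection of at most $B$ distinct pieces can be assigned to distinct members of the list, each piece being an interval of the order assigned to it.
\end{lemma}

\begin{proof}
We generate the $2B$ orders independently. Each order \emph{selects} a uniformly random piece from every block that contains a piece, independently for different blocks. It then lists the blocks one after another, with the selected piece at the beginning of its block. Thus, all selected pieces are intervals.

Fix $\beta$ distinct pieces, of which $\beta_i$ lie in the $i$th block. A given order selects none of them with probability at most $\prod_i(1-\beta_i/Q)\leq e^{-\beta/Q}$. If the assertion fails, then by Hall's theorem there are $1\leq\beta\leq B$, a set of $\beta$ pieces, and a set of $\beta-1$ orders, such that none of the other $2B-\beta+1>B$ orders selects any of these pieces. As there are at most $GQ$ pieces, this has probability at most
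\[
 \sum_{\beta=1}^B(GQ)^\beta(2B)^\beta e^{-\beta B/Q}\leq\sum_{\beta\geq1}4^{-\beta}<1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:exact}
For every $G\geq2$, there is a list of $O(G/\log G)$ linear orders on $[G]$ that represents every $z\in\Z^G$ with $\|z\|_2^2\leq4G$.
\end{lemma}

\begin{proof}
Since $\|z\|_1\leq\|z\|_2^2\leq4G$, any $4G$ orders represent $z$, so we may assume that $G$ is larger than a suitable absolute constant. By treating the positive and negative parts separately and doubling the list, we may also assume that $z\geq0$. Put $\ell=\lfloor(\ln G)/10\rfloor$, and write
\[
 z=\sum_{j=1}^{\ell}\one_{X_j}+(z-\ell)_+,\qquad\text{where }X_j=\{g:z_g\geq j\}.
\]
The last summand has $\ell_1$-norm at most $\|z\|_2^2/\ell\leq4G/\ell$, so any $\lceil4G/\ell\rceil$ orders represent it.

Fix $j\in[\ell]$, and note that $|X_j|\leq4G/j^2$. Set $b_j=\ell j^2$ and $t_j=\lceil\ell/\sqrt j\,\rceil$, so that $\ell/\sqrt j\leq t_j\leq2\ell/\sqrt j$ and $t_j\leq b_j\leq G$. Independently of $z$, partition $[G]$ into at most $2G/b_j$ blocks of size at most $b_j$. Let the pieces be all nonempty subsets of blocks that have at most $t_j$ elements. The number of pieces in a block is at most
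\[
 \left(\frac{eb_j}{t_j}\right)^{t_j}\leq\bigl(ej^{5/2}\bigr)^{2\ell/\sqrt j}\leq e^{5\ell}\leq\sqrt G,
\]
where we used $1+\frac52\ln j\leq\frac52\sqrt j$. Cutting $X_j$ block by block, we can write it as a disjoint union of at most
\[
 \frac{2G}{b_j}+\frac{|X_j|}{t_j}\leq\frac{6G}{\ell j^{3/2}}\leq B_j:=\left\lceil\frac{6G}{\ell j^{3/2}}\right\rceil
\]
pieces. As $G/\ell^{5/2}\leq B_j\leq6G$ and $G$ is large, Lemma~\ref{lem:hall} applies with $Q=\sqrt G$ and $B=B_j$. It yields $2B_j$ orders, not depending on $z$, that represent $\one_{X_j}$. The series $\sum_jj^{-3/2}$ converges, so all our lists together contain $O(G/\ell)$ orders.
\end{proof}

\paragraph{Step~2: Amplifying the values with a sign matrix.}
We need Spencer's discrepancy theorem~\cite{Spencer}, in the rounding form that follows from it by the theorem of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}.

\begin{theorem}[\cite{Spencer,LSV}]\label{thm:spencer}
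There is an absolute constant $K$ with the following property. If $A$ is a matrix with $d$ columns, at most $d$ rows, and entries in $[-1,1]$, then for every $y\in\R^d$ there is $z\in\Z^d$ with $\|z-y\|_\infty\leq1$ and $\|A(z-y)\|_\infty\leq K\sqrt d$.
\end{theorem}

\begin{lemma}\label{lem:amplify}
For every integer $r\geq1$, there are $d=O(r)$, a matrix $A\in\{-1,1\}^{r\times d}$ and a number $\gamma\geq\sqrt r$, such that for every $x\in\R^r$, some $z\in\Z^d$ satisfies
\[
 \|z\|_\infty\leq\frac{\|x\|_2}{\sqrt r}+1\qquad\text{and}\qquad\|Az-\gamma x\|_\infty\leq\frac\gamma4.
\]
\end{lemma}

\begin{proof}
Let $d=Cr$ for a sufficiently large integer constant $C$. We first choose $A$ so that
\begin{equation}\label{eq:kashin}
 \|A^{\mathsf T}w\|_1\geq\frac d{16}\qquad\text{for every unit vector }w\in\R^r.
\end{equation}
This is a standard Kashin-type estimate (see~\cite{Kashin,Schechtman}), and it can be seen as follows. For a uniformly random $\xi\in\{-1,1\}^r$ we have $\E\langle w,\xi\rangle^2=1$ and $\E\langle w,\xi\rangle^4\leq3$. By the Paley--Zygmund inequality, the set $\{\xi:|\langle w,\xi\rangle|\geq\frac12\}$ has probability at least $\frac3{16}$. These sets are unions of two halfspaces, so they form a family of VC dimension $O(r)$. By the Vapnik--Chervonenkis theorem~\cite{VC}, with positive probability a sample of size $Cr$ estimates all their probabilities to within $\frac1{16}$. Take such a sample as the columns of $A$. Then for every $w$, at least $d/8$ columns satisfy $|\langle w,\xi\rangle|\geq\frac12$, which gives~\eqref{eq:kashin}.

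The left-hand side of~\eqref{eq:kashin} is the support function of the convex body $A[-1,1]^d$, so this body contains the centered Euclidean ball of radius $d/16$. Put $\gamma=d/(16\sqrt r)=C\sqrt r/16\geq\sqrt r$. By scaling, $\gamma x=Ay$ for some $y$ with $\|y\|_\infty\leq\|x\|_2/\sqrt r$. Round $y$ to $z$ by Theorem~\ref{thm:spencer}. Then $\|Az-\gamma x\|_\infty\leq K\sqrt{Cr}$, which is at most $\gamma/4$ once $C\geq(64K)^2$.
\end{proof}

It remains to combine the two steps.

\begin{proof}[Proof of Proposition~\ref{prop:represent}]
Let $G\geq2$ and $r\geq1$ be integers to be specified below, and let $P=[G]\times[r]$. Take $d,A,\gamma$ from Lemma~\ref{lem:amplify} and a list $\calR$ on $[G]$ from Lemma~\ref{lem:exact}. For $i\in[d]$ and $\sigma\in\{-1,1\}$, put $Y_{i,\sigma}=\{p\in[r]:A_{p,i}=\sigma\}$. For each such pair $(i,\sigma)$ and each order $\prec$ in $\calR$, form an order on $P$ that starts with the elements of $[G]\times Y_{i,\sigma}$, sorted by their first coordinate according to $\prec$, and is otherwise arbitrary. If $I$ is an interval of $\prec$, then $I\times Y_{i,\sigma}$ is an interval of the new order. We obtain a list of $2d|\calR|=O(|P|/\log G)$ orders on $P$.

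Let $x\in\Z^P$ satisfy $\|x\|_2^2\leq Gr$, and denote its rows by $x_g\in\Z^r$, $g\in[G]$. Let $z_g\in\Z^d$ be the vector given by Lemma~\ref{lem:amplify} for $x_g$. For each $i\in[d]$,
\[
 \sum_{g=1}^Gz_{g,i}^2\leq\sum_{g=1}^G\left(\frac{2\|x_g\|_2^2}{r}+2\right)\leq4G,
\]
so $\calR$ represents the function $g\mapsto z_{g,i}$. Hence, the orders associated with $(i,\sigma)$ represent the function $(g,p)\mapsto\sigma z_{g,i}\one_{Y_{i,\sigma}}(p)$. Summing over $i$ and $\sigma$, we see that the whole list represents $f_x(g,p):=(Az_g)_p$, and this function satisfies $\|f_x-\gamma x\|_\infty\leq\gamma/4$. We now choose the parameters.

\medskip\noindent\emph{Case~1: $s\geq\Delta^2$.} Take $r=\Delta^2$ and $G=\lceil4s/\Delta^2\rceil$. Then $4s\leq|P|\leq5s$ and $\gamma\geq\Delta$. Since $G\geq2+s/\Delta^2$, the list has $O(s/\log(2+s/\Delta^2))$ members.

\medskip\noindent\emph{Case~2: $s<\Delta^2$.} Take $r=\lceil s\rceil\leq\min\{2s,\Delta^2\}$ and $G=4$, so that $4s\leq|P|\leq8s$. Repeat the list $c=\lceil\Delta/\sqrt r\,\rceil\leq2\Delta/\sqrt r$ times, and replace $f_x$ and $\gamma$ by $cf_x$ and $c\gamma\geq\Delta$. The resulting list has $O(cr)=O(\Delta\sqrt s)$ members.
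\end{proof}

\begin{remark}
Each order in Lemma~\ref{lem:hall} is a random point of a product space, with one coordinate for each block. The proof is modeled on the lower bound for box convexity in~\cite[Section~5]{KPT}. Related logarithmic gains occur in the theorem of Erd\H{o}s and Moser~\cite{ErdosMoser}, and in the lower bound of Eisenstat and Angluin~\cite{EisenstatAngluin} on the VC dimension of $k$-fold unions. Margins of square-root order in the realization of tournaments were studied by Alon~\cite{Alon}.
\end{remark}

\section{A Lower Bound on the Domination Number}\label{sec:lower}

The lower bound of Theorem~\ref{thm:intro-main} will follow from the construction below.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C_0$ such that for all integers $s,\Delta\geq1$, there is an election with at most $C_0\kappa(s)$ voters and at most $2^{48s}$ candidates, in which every set of at most $s$ candidates is $2\Delta$-defeated.
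\end{theorem}

\paragraph{Overview of the proof.}
We first describe a game in which any $s$ strategies are beaten by a single reply. A strategy is a pair consisting of a point and a function, and each player scores the value of their own function at the opponent's point. By Proposition~\ref{prop:represent}, a score is a sum of few comparisons between a threshold of one player and the point of the other.

A voter cannot make such comparisons between all pairs of candidates, since a candidate has only one position in the voter's order, and cannot stand both at its threshold and at its point. This difficulty disappears when the two candidates belong to opposite sides of a fixed bipartition. We therefore separate the candidates by a binary tree of bipartitions, and run one copy of the game at each level. The games shrink geometrically with the level, so their total cost is comparable to the cost of the first.

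\subsection{The game at a single level}

For a finite nonempty set $P$, let $\calX(P)=\{x\in\Z_{\geq0}^P:\|x\|_2^2\leq|P|\}$. Every $x\in\calX(P)$ has $\|x\|_1\leq|P|$, and so $|\calX(P)|\leq\binom{2|P|}{|P|}\leq4^{|P|}$.

\begin{lemma}\label{lem:game}
Let $0\leq t\leq|P|/4$, and let $(p_1,x_1),\ldots,(p_t,x_t)\in P\times\calX(P)$. There is $(p,x)\in P\times\calX(P)$ such that $x(p_i)\geq x_i(p)+1$ for all $i\in[t]$.
\end{lemma}

\begin{proof}
We have $\sum_{p\in P}\sum_{i=1}^tx_i(p)^2\leq t|P|$, so some $p\in P$ satisfies $\sum_ix_i(p)^2\leq t$. For $p'\in P$, let $x(p')$ be the maximum of $x_i(p)+1$ over all $i$ with $p_i=p'$, and let $x(p')=0$ if there is no such $i$. The required inequalities hold by definition, and
\[
 \|x\|_2^2\leq\sum_{i=1}^t(x_i(p)+1)^2\leq2t+2t\leq|P|.\qedhere
\]
\end{proof}

\subsection{Voters who act at a single level of a binary tree}

Suppose that every candidate $v\in V$ has a \emph{route} $(b_1(v),\ldots,b_L(v))\in\{0,1\}^L$. Let $J(u,v)$ be the first level $j$ with $b_j(u)\neq b_j(v)$, and let $J(u,v)=\infty$ if the two routes coincide.

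\begin{lemma}\label{lem:gadget}
Fix $j\in[L]$, and let $\varphi:V\to\R$ satisfy $\varphi(u)\neq\varphi(v)$ whenever $b_j(u)\neq b_j(v)$. There are four voters whose total contribution to $M(v,u)$ is $2\sgn(\varphi(v)-\varphi(u))$ if $J(u,v)=j$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Group the candidates into classes according to the first $j-1$ bits of their routes, and fix a linear order on the classes. Fix also a linear order $\succ$ on $V$ in which $v\succ u$ whenever $\varphi(v)>\varphi(u)$.

The first two voters rank the classes in the fixed order, and rank each class by $\succ$. The other two voters rank the classes in the opposite order. Inside each class, the third voter puts the candidates with $b_j=0$ above those with $b_j=1$, and the fourth voter puts them below. Both rank candidates that have the same class and the same bit $b_j$ by the reverse of $\succ$.

If $J(u,v)<j$, then $u$ and $v$ lie in different classes. If $J(u,v)>j$, then they have the same class and the same bit $b_j$. In both cases, the last two voters cancel the first two. If $J(u,v)=j$, then the last two voters cancel each other, and each of the first two contributes $\sgn(\varphi(v)-\varphi(u))$.
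\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We shall use two properties of the function $\kappa$ defined in~\eqref{eq:kappa}. It is increasing, because $y/\log(2+y)$ is increasing for $y\geq0$. Moreover,
\begin{equation}\label{eq:decay}
 \kappa(2^{-j}s)\leq2^{1-j/2}\kappa(s)\qquad\text{for every integer }j\geq0.
\end{equation}
Indeed, $\log(2+y)\leq j+\log(2+2^{-j}y)\leq(j+1)\log(2+2^{-j}y)$, and $(j+1)2^{-j}\leq2^{1-j/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $L=\lfloor\log s\rfloor+1$, and for $j\in[L]$ put $s_j=s/2^{j-1}\geq1$. Apply Proposition~\ref{prop:represent} to $s_j$. Denote the resulting set, number and list by $P_j,\gamma_j,\calR_j$. For each $x\in\calX(P_j)$, fix the function $f^j_x$ given by the proposition, together with a representation of it by $\calR_j$.

\medskip\noindent\emph{The candidates.} Let
\[
 V=\prod_{j=1}^L\bigl(\{0,1\}\times P_j\times\calX(P_j)\bigr),
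\]
and denote the $j$th component of $v\in V$ by $(b_j(v),p_j(v),x_j(v))$. The bits $b_j(v)$ form the route of $v$. The $j$th factor has at most $2|P_j|4^{|P_j|}\leq8^{|P_j|}$ elements, and $\sum_j|P_j|\leq16s$. Hence, $|V|\leq2^{48s}$.

\medskip\noindent\emph{The voters.} Fix a level $j$ and an order in $\calR_j$, and use this order to identify $P_j$ with $\{1,\ldots,|P_j|\}$. The signed interval that this order contributes to $f^j_{x_j(v)}$ can be written as
\[
 \psi_v(p)=\one[p\leq\alpha(v)]-\one[p\leq\beta(v)],\qquad\text{with }\alpha(v),\beta(v)\in\{0,1,\ldots,|P_j|\}.
\]
For $\tau\in\{\alpha,\beta\}$ and $b\in\{0,1\}$, define
\[
 \varphi_{\tau,b}(v)=
 \begin{cases}
  \tau(v)+\frac12&\text{if }b_j(v)=b,\\
  p_j(v)&\text{otherwise.}
 \end{cases}
\]
If $b_j(u)\neq b_j(v)$, then exactly one of $\varphi_{\tau,b}(u),\varphi_{\tau,b}(v)$ is an integer, so Lemma~\ref{lem:gadget} applies. For such $u$ and $v$,
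\[
 \sum_{b\in\{0,1\}}\sgn\bigl(\varphi_{\tau,b}(v)-\varphi_{\tau,b}(u)\bigr)
 =\bigl(2\cdot\one[p_j(u)\leq\tau(v)]-1\bigr)+\bigl(1-2\cdot\one[p_j(v)\leq\tau(u)]\bigr).
\]
Apply the lemma to each of $\varphi_{\alpha,0},\varphi_{\alpha,1},-\varphi_{\beta,0},-\varphi_{\beta,1}$. The resulting $16$ voters contribute $4\bigl(\psi_v(p_j(u))-\psi_u(p_j(v))\bigr)$ to $M(v,u)$ if $J(u,v)=j$, and contribute $0$ otherwise.

Our election consists of all these voters, over all levels $j$ and all orders in $\calR_j$. By~\eqref{eq:decay}, their number is $16\sum_j|\calR_j|=O\bigl(\sum_j\kappa(s_j)\bigr)=O(\kappa(s))$. If $J(u,v)=j\leq L$, then
\begin{equation}\label{eq:margin}
 \begin{split}
 M(v,u)&=4\Bigl(f^j_{x_j(v)}(p_j(u))-f^j_{x_j(u)}(p_j(v))\Bigr)\\
 &\geq4\gamma_j\Bigl(x_j(v)(p_j(u))-x_j(u)(p_j(v))-\tfrac12\Bigr).
 \end{split}
\end{equation}

\medskip\noindent\emph{The challenger.} Let $S\subseteq V$ with $|S|\leq s$. We construct a candidate $v$ level by level, starting with $S_0=S$. Given $S_{j-1}$, choose the bit $b_j(v)$ so that
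\[
 S_j:=\{u\in S_{j-1}:b_j(u)=b_j(v)\}
\]
has at most $|S_{j-1}|/2$ elements. Then $|S_{j-1}|\leq s_j\leq|P_j|/4$. By Lemma~\ref{lem:game}, we can choose $p_j(v)$ and $x_j(v)$ so that
\[
 x_j(v)(p_j(u))\geq x_j(u)(p_j(v))+1\qquad\text{for all }u\in S_{j-1}\setminus S_j.
\]
As $|S_L|\leq s/2^L<1$, every $u\in S$ lies in $S_{j-1}\setminus S_j$ for some $j\in[L]$. For this $j$ we have $J(u,v)=j$, and~\eqref{eq:margin} gives $M(v,u)\geq2\gamma_j\geq2\Delta$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:intro-main}]
Put $y=m/\Delta^2$ and $s^*=m\log(1+y)$. Since $\log(1+y)\leq2y$, we have $\Delta\sqrt{s^*}\leq\sqrt2\,m$. We also have $\log(2+y\log(1+y))\geq\log(1+y)$, as one sees by considering $y\geq1$ and $y<1$ separately. Therefore, $\kappa(s^*)\leq3m$. By~\eqref{eq:decay}, there is an absolute constant $j_0$ such that $C_0\kappa(2^{-j_0}s^*)\leq m$. Let
\[
 s=\left\lfloor\min\left\{\frac{\log n}{48},\ 2^{-j_0}s^*\right\}\right\rfloor.
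\]
It suffices to show that $D(m,\Delta,n)\geq s+1$. This is clear for $s=0$, as the empty set is never $\Delta$-dominating. For $s\geq1$, Theorem~\ref{thm:lower} provides an election with at most $m$ voters and at most $n$ candidates. Bring the number of voters to exactly $m$ by adding pairs of opposite orders and at most one further order. No margin drops by more than $1$, and $2\Delta-1\geq\Delta$. Hence, every set of at most $s$ candidates is $\Delta$-defeated.
\end{proof}

\begin{remark}
The level $J(u,v)$ plays the part of the profile in the separation tree argument of~\cite[Section~4]{KPT}. There, discarding a point after its first deviation saves a logarithm in a counting argument; here, it saves a logarithm in the number of voters. Had we prepared every level for all $s$ opponents, we would have obtained only $F(k)=\Omega(k)$. The same would happen with one-point intervals in place of Lemma~\ref{lem:exact}.
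\end{remark}

\section{Tight Upper Bound on the Domination Number}\label{sec:upper}

We turn to the upper bound of Theorem~\ref{thm:intro-main}. Its new part is the following.

\begin{theorem}\label{thm:upper}
If $\Delta^2\leq m$, then every election with $m$ voters has a $\Delta$-dominating set of size $O(m\log(1+m/\Delta^2))$.
\end{theorem}

\paragraph{Definitions and overview of the proof.}
Let $\prec_1,\ldots,\prec_m$ be the voters, and put $h_v(u)=|\{i:u\prec_iv\}|$. For all $u$ and $v$, including $u=v$,
\begin{equation}\label{eq:h}
 M(v,u)\geq\Delta\iff h_v(u)\geq\frac{m+\Delta}2,\qquad\quad M(v,u)\leq0\iff h_v(u)\leq\frac m2.
\end{equation}
As in~\cite{ABKKW}, we sample the dominating set from an optimal strategy of a symmetric game, and bound the number of ways in which a challenger can behave on the sample. On $T$ sample points there are up to $(T+1)^m$ functions $h_v$, and this count leads to the bound $O(m\log m)$. Thanks to the gap in~\eqref{eq:h}, it suffices to count approximations of these functions. We locate $v$ in each order by binary search, and abandon the search at a random level. Few voters are followed to the deep levels, so the total cost of these levels is small.

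\paragraph{Step~1: Counting approximations level by level.}

\begin{lemma}\label{lem:cover}
Let $u_1,\ldots,u_T$ be a sequence of candidates, where $T=2^L$, and let $a\geq0$ be an integer. There is a set $\calH\subseteq\R^T$ of size at most $4^{m(3a+13)}$ such that for every $v\in V$, some $h\in\calH$ satisfies
\[
 \frac1T\sum_{t=1}^T\bigl(h(t)-h_v(u_t)\bigr)^2\leq8m2^{-a}.
\]
\end{lemma}

\begin{proof}
For each voter $i$, fix a bijection $\rho_i:[T]\to\{0,\ldots,T-1\}$ such that $\rho_i(t)<\rho_i(t')$ whenever $u_t\prec_iu_{t'}$. Given $v$, there is $r_i\in\{0,\ldots,T\}$ such that $u_t\prec_iv$ if and only if $\rho_i(t)<r_i$. Write $r_i=\sum_{j=0}^Le_{i,j}T2^{-j}$ with $e_{i,j}\in\{0,1\}$, and put
\[
 I_{i,j}=\Bigl\{t:\ \sum_{j'<j}e_{i,j'}T2^{-j'}\leq\rho_i(t)<\sum_{j'\leq j}e_{i,j'}T2^{-j'}\Bigr\}.
\]
For fixed $i$, these sets partition $\{t:u_t\prec_iv\}$. The set $I_{i,j}$ has at most $T2^{-j}$ elements, and it is determined by $i$ and the bits $e_{i,0},\ldots,e_{i,j}$.

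Let $\theta_j=\min\{1,2^{(a-j)/2}\}$. Choose independent random levels $J_1,\ldots,J_m\in\{0,\ldots,L\}$ with $\Prob[J_i\geq j]=\theta_j$ for $0\leq j\leq L$, and define
\[
 h=\sum_{i=1}^m\sum_{j=0}^{J_i}\theta_j^{-1}\one_{I_{i,j}}.
\]
Then $\E h(t)=h_v(u_t)$. At a point $t\in I_{i,j}$, the $i$th summand has variance $(1-\theta_j)/\theta_j$, which vanishes for $j\leq a$. By independence,
\[
 \E\,\frac1T\sum_{t=1}^T\bigl(h(t)-h_v(u_t)\bigr)^2\leq m\sum_{j>a}\frac{2^{-j}}{\theta_j}<\frac52\,m2^{-a}.
\]
Furthermore, $\E\sum_i(J_i+1)=m\sum_{j=0}^L\theta_j<m(a+4)$. By Markov's inequality, there is an outcome in which the mean square error is at most $8m2^{-a}$ and $\sum_i(J_i+1)\leq3m(a+4)$.

Fix such an outcome for each $v$, and let $\calH$ be the set of the resulting vectors $h$. The vector $h$ is determined by the $m$ binary strings $(e_{i,0},\ldots,e_{i,J_i})$. Separating these strings by commas and padding with blanks, we encode $h$ by a word of length $3m(a+4)+m$ over four letters. This gives the asserted bound on $|\calH|$.
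\end{proof}

\paragraph{Step~2: Sampling a dominating set.}
We use the double sampling argument of Vapnik and Chervonenkis~\cite{VC}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The matrix $(\sgn M(v,u))_{v,u}$ is antisymmetric. By the minimax theorem, there is a probability distribution $\mu$ on $V$ with $\E_{u\sim\mu}\sgn M(v,u)\leq0$ for all $v$. Thus,
\begin{equation}\label{eq:lottery}
 \Prob_{u\sim\mu}[M(v,u)\leq0]\geq\tfrac12\qquad\text{for all }v\in V.
\end{equation}
Put $a=\lceil\log(m/\Delta^2)\rceil+12$, and let $s$ be the least power of $2$ for which $4^{m(3a+13)}e^{-s/15}<\frac12$. Then $s=O(m\log(1+m/\Delta^2))$. Assume, for a contradiction, that every set of at most $s$ candidates is $\Delta$-defeated.

Draw $u_1,\ldots,u_{2s}$ independently from $\mu$. Then, independently for each $t\in[s]$, color one of the indices $t,s+t$ red and the other blue, at random. The red and the blue candidates form two independent samples of size $s$ from $\mu$. Let $E$ be the event that for some $v\in V$, we have $h_v(u_t)\geq(m+\Delta)/2$ for all red $t$, and $h_v(u_t)\leq m/2$ for at least $s/2$ blue $t$. Given the red sample, fix a candidate $v$ who $\Delta$-defeats it. By~\eqref{eq:h} and~\eqref{eq:lottery}, the condition on the blue sample holds for this $v$ with probability at least $\frac12$. Hence, $\Prob[E]\geq\frac12$.

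Now condition on the sequence $u_1,\ldots,u_{2s}$, so that only the coloring is random. Let $\calH$ be given by Lemma~\ref{lem:cover} with $T=2s$, and for $h\in\calH$ put $Z_h=\{t:h(t)<m/2+\Delta/4\}$. Suppose that $v$ witnesses $E$, and let $h\in\calH$ be its approximation. The sum of the squared errors is at most $16sm2^{-a}\leq s\Delta^2/256$, so $|h(t)-h_v(u_t)|\geq\Delta/4$ for at most $s/16$ indices $t$. It follows that $Z_h$ contains at least $s/2-s/16$ blue indices and at most $s/16$ red ones.

For a fixed $h$, the number of blue indices in $Z_h$ minus the number of red indices in $Z_h$ is a sum of $s$ independent symmetric random variables with values in $[-1,1]$. By Hoeffding's inequality, it is at least $3s/8$ with probability at most $e^{-9s/128}\leq e^{-s/15}$. Therefore, $\Prob[E]\leq|\calH|e^{-s/15}<\frac12$, a contradiction.
\end{proof}

The other two cases of the upper bound are known, and we recall their short proofs.

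\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:intro-main}]
To obtain the bound $O(\log n)$, break the ties in the majority relation arbitrarily. Repeatedly choose a candidate who beats at least half of the other remaining candidates, and delete this candidate together with those it beats. The chosen candidates form a $1$-dominating set of size at most $\log(n+1)$.

In view of Theorem~\ref{thm:upper}, it remains to treat the case $\Delta^2>m$, in which $m^2/\Delta^2\leq m\log(1+m/\Delta^2)$. Here we follow~\cite{CRW}. By the minimax theorem, there is a distribution $\mu$ with $\E_{u\sim\mu}M(v,u)\leq0$ for all $v$. Draw $u_1,\ldots,u_s$ independently from $\mu$. For a fixed linear order, the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart} says that the largest difference between the empirical measure and the $\mu$-measure of an initial segment exceeds $\lambda$ with probability at most $2e^{-2s\lambda^2}$. In particular, this largest difference has expectation at most $2/\sqrt s$. Since
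\[
 M(v,u)=\sum_{i=1}^m\bigl(\one[u\prec_iv]+\one[u\preceq_iv]-1\bigr),
\]
we obtain $\E\max_v\frac1s\sum_tM(v,u_t)\leq4m/\sqrt s$. For $s=\lfloor16m^2/\Delta^2\rfloor+1$ the right-hand side is less than $\Delta$, and so some sample is $\Delta$-dominating.
\end{proof}

\begin{remark}
The reweighting in Lemma~\ref{lem:cover} is an instance of Maurey's empirical method~\cite{Pisier}. The idea of paying at each level only for the objects that are still being followed is again that of~\cite[Section~4]{KPT}.
\end{remark}

\section{Applications}\label{sec:applications}

\paragraph{Majority tournaments and approximate domination.}
The first two theorems of the introduction correspond to the values $\Delta=1$ and $\Delta=\sqrt m$.

\begin{proof}[Proof of Theorem~\ref{thm:intro-majority}]
For an odd number of voters, the $1$-dominating sets are exactly the dominating sets of the majority tournament. Hence, $F(k)=\sup_nD(2k-1,1,n)$, which is $\Theta(k\log k)$ by Theorem~\ref{thm:intro-main}.
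\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-approx}]
Let $\Delta=\lfloor1/(3\varepsilon)\rfloor\geq1/(6\varepsilon)$ and $m=\Delta^2$. If $S$ is $(\frac12-\varepsilon)$-dominating, then for every $v\notin S$ there is $u\in S$ with $M(v,u)\leq2\varepsilon m<\Delta$, so $S$ is $\Delta$-dominating. By Theorem~\ref{thm:intro-main} with $n=2^m$, there is an election with $m$ voters in which every $\Delta$-dominating set has size $\Omega(m)=\Omega(\varepsilon^{-2})$.
\end{proof}

\paragraph{Nontransitive dice.}
One motivation for~\cite{ABKKW} was the following game. Each of $s$ players picks a die from a given collection, and then a last player tries to pick a die that beats all of theirs. Here a \emph{die with $f$ faces} is a list of $f$ real numbers, rolled uniformly, and $v$ \emph{beats} $u$ if $v$ shows the larger number with probability greater than $\frac12$. Let $s(f)$ be the largest $s$ for which the last player can always succeed in some finite collection of dice with $f$ faces.

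\begin{theorem}
For all sufficiently large $f$, we have $s(f)=\Theta(f\log f)$.
\end{theorem}

\begin{proof}
Given an election with $f$ voters and $n$ candidates, write on the $i$th face of the die $v$ the number $in+\operatorname{rank}_i(v)$, where $\operatorname{rank}_i(v)\in[n]$ increases with the preference of voter $i$. When two distinct dice $v$ and $u$ are rolled, the outcomes with different face indices split evenly between them. Hence, $v$ beats $u$ if and only if $M(v,u)>0$, and Theorem~\ref{thm:intro-main} gives $s(f)=\Omega(f\log f)$.

The upper bound is the argument of~\cite{ABKKW}. As in~\eqref{eq:lottery}, any finite collection of dice carries a distribution under which each set $N_v=\{u:v\text{ does not beat }u\}$ has measure at least $\frac12$. The trace of $N_v$ on $T$ given dice is determined by the positions of the faces of $v$ among at most $Tf$ numbers. So there are at most $(2Tf+1)^f$ traces, and the sets $N_v$ form a family of VC dimension $O(f\log f)$. A family of sets of measure at least $\frac12$ with VC dimension $d\geq1$ can be pierced by $O(d)$ points, by the $\varepsilon$-net theorem~\cite{HausslerWelzl}. Thus, some $O(f\log f)$ dice are not all beaten by a single die.
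\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:intro-main} determines $D(m,\Delta,n)$ up to an absolute constant factor. Our constants are poor, and the construction gives no information on the exact values of $F(k)$ for small $k$. We expect the leading constant to be well defined.

\begin{conjecture}
The ratio $F(k)/(k\log k)$ converges as $k\to\infty$.
\end{conjecture}

The analogous question for approximate domination is also natural. The upper bound of~\cite{CRW} produces a committee against which every challenger has a small \emph{average} margin. By Theorem~\ref{thm:intro-approx}, asking only that the \emph{smallest} margin be small saves at most a constant factor in the worst case. We do not know whether it saves anything in the leading constant.

Finally, the lower bound uses randomness in two places, namely the orders of Lemma~\ref{lem:hall} and the matrix of Lemma~\ref{lem:amplify}. For Theorem~\ref{thm:intro-majority} we have $r=1$, and the matrix can be taken to be a single row of ones. An explicit construction for Lemma~\ref{lem:hall} would therefore give explicit $k$-majority tournaments with domination number $\Omega(k\log k)$.

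\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon, Voting paradoxes and digraphs realizations, \emph{Adv. in Appl. Math.} 29 (2002), 126--135.

\bibitem{ABKKW}
N.~Alon, G.~Brightwell, H.~A.~Kierstead, A.~V.~Kostochka and P.~Winkler, Dominating sets in $k$-majority tournaments, \emph{J. Combin. Theory Ser. B} 96 (2006), 374--387.

\bibitem{BCT}
R.~Bourneuf, P.~Charbit and S.~Thomass\'e, A dense neighborhood lemma: applications of partial concept classes to domination and chromatic number, arXiv:2504.02992, 2025.

\bibitem{CRW}
M.~Charikar, P.~Ramakrishnan and K.~Wang, Approximately dominating sets in elections, arXiv:2504.20372, 2025.

\bibitem{EisenstatAngluin}
D.~Eisenstat and D.~Angluin, The VC dimension of $k$-fold union, \emph{Inform. Process. Lett.} 101 (2007), 181--184.

\bibitem{Erdos}
P.~Erd\H{o}s, On a problem in graph theory, \emph{Math. Gaz.} 47 (1963), 220--223.

\bibitem{ErdosMoser}
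P.~Erd\H{o}s and L.~Moser, On the representation of directed graphs as unions of orderings, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 9 (1964), 125--132.

\bibitem{Fidler}
D.~Fidler, A recurrence for bounds on dominating sets in $k$-majority tournaments, \emph{Electron. J. Combin.} 18 (2011), P166.

\bibitem{HausslerWelzl}
D.~Haussler and E.~Welzl, $\varepsilon$-nets and simplex range queries, \emph{Discrete Comput. Geom.} 2 (1987), 127--151.

\bibitem{Kashin}
B.~S.~Kashin, Diameters of some finite-dimensional sets and classes of smooth functions, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 41 (1977), 334--351.

\bibitem{KPT}
C.~Keller, S.~Parvatikar and T.~Tran, On colorful Helly numbers and the growth of Tverberg numbers, arXiv:2608.06437, 2026.

\bibitem{LSV}
L.~Lov\'asz, J.~Spencer and K.~Vesztergombi, Discrepancy of set-systems and matrices, \emph{European J. Combin.} 7 (1986), 151--160.

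\bibitem{Massart}
P.~Massart, The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality, \emph{Ann. Probab.} 18 (1990), 1269--1283.

\bibitem{McGarvey}
D.~C.~McGarvey, A theorem on the construction of voting paradoxes, \emph{Econometrica} 21 (1953), 608--610.

\bibitem{Pisier}
G.~Pisier, Remarques sur un r\'esultat non publi\'e de B.~Maurey, \emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, Exp.~V, \'Ecole Polytechnique, Palaiseau.

\bibitem{Schechtman}
G.~Schechtman, Random embeddings of Euclidean spaces in sequence spaces, \emph{Israel J. Math.} 40 (1981), 187--192.

\bibitem{Spencer}
J.~Spencer, Six standard deviations suffice, \emph{Trans. Amer. Math. Soc.} 289 (1985), 679--706.

\bibitem{Stearns}
R.~Stearns, The voting problem, \emph{Amer. Math. Monthly} 66 (1959), 761--763.

\bibitem{VC}
V.~N.~Vapnik and A.~Ya.~Chervonenkis, On the uniform convergence of relative frequencies of events to their probabilities, \emph{Theory Probab. Appl.} 16 (1971), 264--280.

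\end{thebibliography}

\end{document}
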